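\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}

\title{Corks of every trisection genus greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every integer $g\geq3$, we construct infinitely many Mazur-type Stein corks whose trisection genus is $g$. We also prove that the $4$-ball is the only Stein homology $4$-ball of trisection genus at most $2$. Hence the trisection genera of Stein corks are exactly the integers greater than $2$. The construction also yields exotic pairs of simply-connected $4$-manifolds with $b_2=1$ in every trisection genus greater than $3$.
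\end{abstract}
\maketitle

\section{Introduction}

Gay and Kirby \cite{GK16} showed that a compact, connected, oriented, smooth $4$-manifold with empty or connected boundary can be cut into three $1$-handlebodies meeting along a common surface. Such a decomposition is called a trisection, or a relative trisection when the boundary is non-empty. Diagrams for relative trisections were developed by Castro, Gay, and Pinz\'on-Caicedo \cite{CGP18}.

The \emph{trisection genus} $g(X)$ is the least genus of the common surface over all (relative) trisections of $X$. For contractible manifolds other than the $4$-ball, it was first computed by Takahashi \cite{Tak22}, who proved that it equals $3$ for the Akbulut cork \cite{Akb91} and for infinitely many other corks. In \cite{Tak23}, he obtained the same value for all but finitely many of the Mazur-type manifolds of Akbulut and Kirby, and asked whether a contractible $4$-manifold other than the $4$-ball can have trisection genus less than $3$. Related results are known for knot traces \cite{Tak26} and for Stein fillings of planar contact manifolds \cite{AT26}. To our knowledge, $3$ is the only value that has been computed for a cork. We consider the following question.

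\begin{qst}\label{qst}
Which integers are trisection genera of corks?
\end{qst}

Our main result extends Takahashi's infinite family from genus $3$ to every larger genus.

\begin{thm}\label{main:corks}
For every integer $g\geq3$, there are infinitely many corks with trisection genus $g$. They can be chosen to be Stein and Mazur-type, with mutually non-homeomorphic hyperbolic boundaries of Heegaard genus $g$.
\end{thm}

Each of these corks has only one $1$-handle and one $2$-handle, however large $g$ is. In the opposite direction, we prove the following.

\begin{thm}\label{main:small}
Let $X$ be a smooth integral homology $4$-ball with $g(X)\leq2$.
\begin{enumerate}
\item The boundary of $X$ is $S^3$ or, up to orientation, the Brieskorn sphere $\Sigma(p,p+2,(p+1)^2/2)$ for some odd $p\geq3$.
\item If $X$ admits a Stein structure, then $X$ is diffeomorphic to the $4$-ball.
\end{enumerate}
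\end{thm}

Part (2) answers Takahashi's question for Stein manifolds. A Stein structure is often included in the definition of a cork, as in \cite{AY08}. With that convention, the two theorems answer Question~\ref{qst} completely.

\begin{cor}\label{main:range}
An integer $g$ is the trisection genus of a Stein cork if and only if $g\geq3$.
\end{cor}

We do not exclude genus at most $2$ for corks without a Stein structure. Remark~\ref{rem:gap} says exactly what is left.

The boundaries of our corks also extend \cite[Corollary~1.5]{Tak22}, which treats four binding components.

\begin{cor}\label{main:binding}
For each cork of trisection genus $g$ constructed in Theorem~\ref{main:corks}, the least number of binding components of a planar open book on its boundary is $g+1$.
\end{cor}

Finally, Takahashi \cite{Tak23} found an exotic pair of $4$-manifolds with boundary in which both members have trisection genus $4$. We obtain such pairs in every larger genus.

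\begin{thm}\label{main:exotic}
For every integer $g\geq4$, there are infinitely many exotic pairs $(P,Q)$ of simply-connected compact $4$-manifolds with $b_2=1$ and $g(P)=g(Q)=g$.
\end{thm}

Our corks are defined by symmetric pure braids on $g$ strands. In Section~\ref{sec:construction}, we show that they have relative trisections of genus $g$ no matter how complicated the braid is. In Section~\ref{sec:lower}, we use negative curvature to show that their boundaries have Heegaard genus $g$, which gives the matching lower bound. Theorems~\ref{main:small} and~\ref{main:exotic} are proved in Sections~\ref{sec:small} and~\ref{sec:exotic}.

\section{Preliminaries}

\subsection{Notation and conventions}

All $4$-manifolds are compact, connected, oriented, and smooth. We write $\Sigma_{g,b}$ for the compact oriented surface of genus $g$ with $b$ boundary components, and $h(Y)$ for the Heegaard genus of a closed $3$-manifold $Y$. We identify $S^1=\partial D^2$ with $\RR/\ZZ$. For a surface $F$, the surfaces $F\times\{\theta\}$ in $\partial(F\times D^2)$ are called pages.

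\subsection{Relative trisections}

We use $(g,k;p,b)$-relative trisections as defined in \cite{CGP18} and \cite{Tak22}. The common surface is $\Sigma_{g,b}$, each sector is $\natural^k(S^1\times D^3)$, and $k\geq2p+b-1$. Such a trisection of $X$ induces an open book on $\partial X$ with page $\Sigma_{p,b}$ \cite[Lemma~11]{CGP18}, and it satisfies $\chi(X)=g-3k+3p+2b-1$ \cite[Corollary~2.10]{CO19}. The next lemma combines two observations from \cite[Section~4]{Tak22}.

\begin{lem}\label{lem:basic}
If $X$ admits a $(g,k;p,b)$-relative trisection, then
\[
g\geq\chi(X)+3p+b-2\geq\chi(X)-1+h(\partial X).
\]
\end{lem}

\begin{proof}
Substituting $k\geq2p+b-1$ in the formula for $\chi(X)$ gives the first inequality. An open book with page $\Sigma_{p,b}$ gives a Heegaard splitting of genus $2p+b-1$, which implies the second.
\end{proof}

We need diagrams only when $p=0$ and $k=b-1$. Consider two families of $n$ disjoint simple closed curves on $\Sigma\cong\Sigma_{n,b}$. They are \emph{dual} if they can be numbered so that the $i$-th curve of one family meets the $j$-th curve of the other transversely once when $i=j$, and not at all when $i\neq j$. A tuple $(\Sigma;\alpha,\beta,\gamma)$ with three such families is an \emph{$(n,b-1;0,b)$-relative trisection diagram} if any two of the families can be made dual by handle slides within the families.

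\begin{thm}[\cite{CGP18}, \cite{KM20}; see also {\cite[Section~3]{Tak22}}]\label{thm:diagram}
Let $F=\Sigma_{0,b}$, and let $\Sigma\subset F\times S^1$ be a page with $n$ trivial tubes attached. Let $(\Sigma;\alpha,\beta,\gamma)$ be an $(n,b-1;0,b)$-relative trisection diagram in which $\beta$ is dual to both $\alpha$ and $\gamma$. Assume that the $\alpha$ curves bound disks on one side of $\Sigma$ and the $\beta$ curves bound disks on the other side. Attach $2$-handles to $F\times D^2$ along the $\gamma$ curves, with the framings given by $\Sigma$. Then the resulting $4$-manifold admits an $(n,b-1;0,b)$-relative trisection.
\end{thm}

\subsection{Corks}

A \emph{cork} is a contractible $4$-manifold $C$ with a smooth involution $\tau$ of $\partial C$ that extends to a homeomorphism of $C$ but to no diffeomorphism of $C$. It is \emph{Mazur-type} if $C$ is built from one handle of each of the indices $0$, $1$, and $2$. We detect corks by the argument of Akbulut and Matveyev \cite{AM97}. For a framed knot $\kappa\subset\partial C$, let $C(\kappa)$ denote $C$ with a $2$-handle attached along $\kappa$.

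\begin{lem}\label{lem:AM}
Let $C$ be contractible, and let $\tau$ be an orientation-preserving smooth involution of $\partial C$. Suppose that $C(\kappa)$ is Stein and that $C(\tau(\kappa))$ contains a smoothly embedded sphere of self-intersection $-1$. Then $C(\kappa)$ and $C(\tau(\kappa))$ are homeomorphic but not diffeomorphic, and $(C,\tau)$ is a cork.
\end{lem}

\begin{proof}
By Freedman's work \cite{Fre82}, $\tau$ extends to a homeomorphism of $C$, so the two manifolds are homeomorphic. Their intersection form is $\langle-1\rangle$, so any diffeomorphism between them preserves orientation. A Stein domain contains no smoothly embedded sphere of self-intersection $-1$ \cite{LM97}. Thus there is no such diffeomorphism, and $\tau$ does not extend smoothly.
\end{proof}

\section{Genus $g$ relative trisections of corks}\label{sec:construction}

\subsection{Handles attached along sections}

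Let $F\subset\CC$ be a disk with $b-1$ holes. For a loop $u\colon[0,1]\to\Int F$, the \emph{section} over $u$ is the knot
\[
L(u):=\{(u(\theta),\theta)\mid\theta\in[0,1]\}\subset F\times S^1.
\]
Homotopic loops give isotopic sections. It is known that a Lefschetz $2$-handle raises the genus of a relative trisection by one \cite{CGP18,CO19}. We show that a $2$-handle along a section raises it by two, whatever the loop and the framing are. The construction is related to the relative double twist of \cite{CIMT21}.

\begin{prop}\label{prop:section}
Let $u$ be a loop missing a collar of $\partial F$. Let $K_1,\dots,K_r$ be disjoint simple closed curves in a page, contained in the collars of the inner boundary components. Let $X$ be obtained from $F\times D^2$ by attaching a $2$-handle along each $K_i$ with framing $-1$ relative to the page, and a $2$-handle along $L(u)$ with any framing. Then $X$ admits an $(r+2,b;0,b+1)$-relative trisection.
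\end{prop}

\begin{proof}
First, we put $L(u)$ in bridge position. Let $z$ be the base point of $u$, and reparametrize $u$ to be constant on $[1/2,1]$. Choose an isotopy $f_\theta$ of $F$, $0\leq\theta\leq1/2$, that fixes the collars and satisfies $f_0=\mathrm{id}$ and $f_\theta(z)=u(\theta)$. Choose an embedded arc from a point $q'$ of the outer boundary to $z$ that misses the inner collars and meets the outer collar in a single segment. An interior point $q$ of this segment divides the arc into an arc $c'$ from $q'$ to $q$ and an arc $c_L$ from $q$ to $z$.

The circle $\{q\}\times S^1$ bounds the disk $(c'\times S^1)\cup(\{q'\}\times D^2)$. Move the subarc $\{z\}\times[1/2,1]$ of $L(u)$ across the rectangle $c_L\times[1/2,1]$ and then across this disk. It is replaced by
\[
(c_L\times\{1/2\})\cup(\{q\}\times[0,1/2])\cup(c_L\times\{0\}).
\]
Now raise $c_L\times\{0\}$ through the arcs $f_\theta(c_L)\times\{\theta\}$. The knot becomes the union of $c_L$, lying in the page $F\times\{1/2\}$, and the embedded arc $a_L:=f_{1/2}(c_L)$, pushed slightly below that page. These isotopies miss the curves $K_i$, which we place in the same page. The arcs $a_L$ and $c_L$ coincide in the outer collar.

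Next, we add a cancelling pair of handles. Let $O$ be a small circle about $q$ in the page. Let $F'$ be $F$ with one more small hole, centered at a point of $c'-\{q\}$ inside $O$. The part of $c'$ between this hole and $q'$ crosses $O$ once and misses the other attaching circles. Hence a $2$-handle along $O$ cancels the new $1$-handle of $F'\times D^2$ without changing the other handles. Giving $O$ the page framing, we obtain a description of $X$ as $F'\times D^2$ with $r+2$ two-handles.

Perturb $a_L$ so that $a_L$ and $c_L$ cross $O$ at different points. Divide $O$ into arcs $a_O$ and $c_O$ so that $a_L$ crosses $c_O$ and $c_L$ crosses $a_O$. Divide each $K_i$ into two arcs $a_i$ and $c_i$. As $i$ ranges over $\{1,\dots,r,O,L\}$, the arcs $a_i$ are mutually disjoint, and so are the arcs $c_i$. The attaching link is obtained by pushing the interiors of the $a_i$ below the page.

We now draw the diagram. For each $i$, remove small disks from the page at the two ends of $a_i$, and join the resulting circles by a thin tube running under $a_i$. This gives a surface $\Sigma\cong\Sigma_{r+2,b+1}$. Let $\beta_i$ be a meridian of the tube. Let $\alpha_i$ be the union of $a_i$ and the top line of the tube, and let $\gamma_i$ be the union of $c_i$ and an arc running once along the tube. The $\alpha$ curves bound disks below $\Sigma$, and the $\beta$ curves bound disks above $\Sigma$. The family $\beta$ is dual to both $\alpha$ and $\gamma$, and $\gamma$ is isotopic to the attaching link.

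Twisting $\gamma_i$ about $\beta_i$ changes its surface framing by one, so we can realize the required framings. For $i\neq L$, using the bottom line of the tube gives the page framing and makes $\gamma_i$ disjoint from $\alpha_i$. Thus $\gamma_O$ needs no twist, and each of $\gamma_1,\dots,\gamma_r$ needs one. For $1\leq i\leq r$, the curves $\alpha_i$ and $\gamma_i$ therefore meet once, and they meet no other curve of $\alpha\cup\gamma$. The remaining curves satisfy
\[
\alpha_O\cap\gamma_O=\emptyset,\qquad|\alpha_O\cap\gamma_L|=|\alpha_L\cap\gamma_O|=1.
\]
Sliding $\alpha_L$ over $\alpha_O$ along subarcs of $\gamma_L$ removes the points of $\alpha_L\cap\gamma_L$ one at a time. No new intersections with $\gamma$ appear, because $\gamma_L$ is the only $\gamma$ curve that meets $\alpha_O$. After these slides, $\alpha$ and $\gamma$ are dual, so Theorem~\ref{thm:diagram} applies.
\end{proof}

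\subsection{Symmetric braids}\label{subsec:braids}

Fix $g\geq3$. Let $D\subset\CC$ be a large disk centered at $0$, and let $\rho$ be complex conjugation. Mark the points $z_1=\sqrt{-1}$ and $z_2=-\sqrt{-1}$, together with distinct real points $y_1,\dots,y_{g-2}>2$. Let $S$ be the complement of these $g$ points in $\Int D$.

We choose three disks $\Delta_0,\Delta_1,\Delta_2\subset\Int D$, each containing $z_1,z_2$ in its interior and containing no $y_i$. Writing $d_j=\partial\Delta_j$, we require the following.
\begin{itemize}
\item $\Delta_0=\{|z|\leq2\}$ and $\Delta_2=\rho(\Delta_1)$.
\item The curves $d_0,d_1,d_2$ are mutually non-isotopic and fill $S$.
\end{itemize}
Such disks exist. Indeed, applying powers of a pseudo-Anosov pure braid to $d_0$ gives infinitely many curves that fill $S$ together with $d_0$. Only finitely many isotopy classes of curves are $\rho$-invariant. This is because, in a $\rho$-invariant hyperbolic metric, an invariant simple closed geodesic is the double of a simple arc in the upper half of $S$, which is a once-punctured polygon. We take $d_1$ to be one of the non-invariant curves.

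Read the index of $\Delta_j$ and $d_j$ modulo $3$, so that $\rho(\Delta_j)=\Delta_{-j}$. Let $n$ be a positive odd integer, put $N=3n$, and let $m=(m_j)_{|j|<N/2}$ be a sequence of $N$ integers. Define a pure braid $\sigma(m)$, with time parameter $\theta\in[-1/2,1/2]$, as follows. The points $y_i$ stay fixed. During the interval of length $1/N$ centered at $j/N$, the points $z_1$ and $z_2$ make $m_j$ full counterclockwise turns around each other inside $\Delta_j$. We regard the closure of a braid as a link
\[
U_1\cup\dots\cup U_{g-2}\cup L_1\cup L_2\subset D\times S^1\subset\partial(D\times D^2)=S^3,
\]
where $U_i$ is traced by $y_i$ and $L_i$ by $z_i$.

For a positive integer $M$, we will use the sequence
\begin{equation}\label{eq:m}
m_j=M\quad(j\neq0),\qquad m_0=1-(N-1)M.
\end{equation}
It satisfies $m_{-j}=m_j$ and $\sum_jm_j=1$.

Let $\sigma$ be one of the four braids $\sigma(m)^{\pm1}$, $\sigma(-m)^{\pm1}$, with $m$ as in \eqref{eq:m}. Deleting the strand of $z_2$ makes $\sigma$ trivial. Hence the following handlebody diagram makes sense.

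\begin{defi}
Let $X_\sigma$ be the $4$-manifold whose diagram consists of the dotted circles $U_1,\dots,U_{g-2},L_1$, the $0$-framed knot $L_2$, and a $(-1)$-framed meridian $K_i$ of each $U_i$. For $i=1,2$, let $\kappa_i\subset\partial X_\sigma$ be a meridian of $L_i$ with framing $-1$.
\end{defi}

From now on, let $F\cong\Sigma_{0,g}$ be $D$ with small disks about $y_1,\dots,y_{g-2},z_1$ removed. After an isotopy of $\sigma$, only $z_2$ moves, and it follows a loop $u$ in $F$. The dotted circles then describe $F\times D^2$, we have $L_2=L(u)$, and the curves $K_i$ and $\kappa_1$ are parallel to the inner boundary components of a page.

\begin{lem}\label{lem:X}
The manifold $X_\sigma$ is contractible and Mazur-type, and it admits a $(g,g;0,g+1)$-relative trisection. Its boundary is an integral surgery on the closure of $\sigma$. Moreover, $\partial X_\sigma$ has an orientation-preserving smooth involution $\tau$ that takes $\kappa_1$ to $\kappa_2$ as framed knots.
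\end{lem}

\begin{proof}
Cancelling each $U_i$ with $K_i$ leaves one $1$-handle and one $2$-handle, so $\pi_1(X_\sigma)$ is cyclic. The linking number of $L_1$ and $L_2$ is $\pm\sum_jm_j=\pm1$, so $H_1(X_\sigma)=0$. Hence $X_\sigma$ is contractible. The trisection is given by Proposition~\ref{prop:section} with $b=g$ and $r=g-2$.

Blowing down the $K_i$ shows that $\partial X_\sigma$ is the surgery with coefficient $1$ on each $U_i$ and $0$ on $L_1$ and $L_2$. The map $(z,\theta)\mapsto(\rho(z),-\theta)$ extends to a rotation $\iota$ of $S^3$ of order two. We can choose the closed braid to be $\iota$-invariant. For $j=0$, use a rigid rotation of $z_1,z_2$ about $0$. For $j>0$, choose any motion in $\Delta_j$, and use its image under $\iota$ for the index $-j$. This is allowed because $m_{-j}=m_j$, and because conjugation and time reversal each reverse the sense of turning.

At $\theta=1/2$, the map $\iota$ exchanges $z_1$ and $z_2$. So it exchanges $L_1$ and $L_2$, together with their framings and their framed meridians. It acts on each $U_i$ as a strong inversion, which extends to an involution of the solid torus in any Dehn filling. Thus $\iota$ induces the required involution $\tau$.
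\end{proof}

\subsection{Stein structures}

Choose a wedge of circles $R\subset F$ with vertex $o$ and with one petal around each hole. We take the petals to bound disks in $D$ that meet only at $o$, and to be straight near $o$ with distinct directions. A Weinstein structure on $F$ with skeleton $R$ gives a Liouville form $\lambda$ that vanishes on the tangent lines of $R$ and equals $r^2d\varphi$ in polar coordinates near $o$. The product Weinstein structure on $F\times D^2$ induces the contact form $d\theta+\lambda$ on $F\times S^1$.

Take a base point $z$ near $o$ and outside the disks bounded by the petals, and join it to $o$ by a straight segment. Then $\pi_1(F,z)$ is freely generated by the petals, oriented counterclockwise. A non-trivial reduced word $u$ determines a plane path that runs from $z$ to $o$, follows the petals, and returns to $z$. This path never backtracks. Let $2\pi\omega(u)$ be the total turning of its tangent direction, where each corner contributes its exterior angle in $(-\pi,\pi)$. Reversing the path shows that
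\begin{equation}\label{eq:odd}
\omega(u^{-1})=-\omega(u).
\end{equation}

\begin{lem}\label{lem:legendrian}
There is a constant $c$ with the following property. For every non-trivial $u\in\pi_1(F,z)$, the link $K_1\cup\dots\cup K_{g-2}\cup\kappa_1\cup L(u)$ has a Legendrian realization in which the contact framing is $0$ on the $K_i$ and on $\kappa_1$, and is $\omega(u)+c$ on $L(u)$. Here framings are measured in $S^3$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. We let the section follow $u$ during $[0,\delta]$ and stay at $z$ during $[\delta,1]$.

We first treat the part in $F\times[\delta,1]$, which does not depend on $u$. Close to each petal there is a smooth simple closed curve on which $\lambda$ has integral zero, and has small integral on every subarc. Its Legendrian lift lies close to a page, and its contact framing is the page framing, which is $0$. Such lifts realize the $K_i$ and $\kappa_1$. In their complement, fix a Legendrian approximation $A$ of $\{z\}\times[\delta,1]$ that smoothly continues the segment from $o$ to $z$ at both ends.

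Now modify the plane path of $u$ inside the disk of radius $r$ about $o$. Replace each passage through $o$ by the clockwise arc of the boundary circle from the incoming ray to the outgoing ray. Round the corners, in the same way at every scale $r$, so that $\varphi$ is strictly decreasing while the path is between the two rays. If the arc has angle $\psi\in(0,2\pi)$, the turning along this detour is $\pi/2-\psi+\pi/2$. This equals the exterior angle of the original corner. We obtain an immersed path $\eta$ with total turning $2\pi\omega(u)$.

The function $-\lambda(\eta')$ is positive on the detours and zero elsewhere. Its integral is $r^2$ times a number that is bounded below by a positive constant independent of $u$, since there are only finitely many rays. As $\delta$ is small, we can choose $r$ so that this integral is $\delta$. Lift $\eta$ to a Legendrian arc by solving $d\theta=-\lambda$. The height $\theta$ increases weakly from $0$ to $\delta$, and it is constant only along embedded subarcs. So the lift is embedded. Interpolating linearly to a strictly increasing height gives an isotopy to the graph of $\eta$. Hence the union of the lift and $A$ realizes $L(u)$.

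The contact framing is given by $\partial_\theta$. Since $\eta$ is immersed, the same framing is given along the lift by the horizontal normal vector $\sqrt{-1}\,\eta'$, and this vector stays transverse to the arc during the interpolation. On the other hand, the $0$-framing of a section is given by a constant horizontal vector. The vector $\sqrt{-1}\,\eta'$ makes $\omega(u)$ turns relative to a constant one. The contribution of $A$ is independent of $u$, and the lemma follows.
\end{proof}

Let $x\in\pi_1(F,z)$ be the petal around $z_1$, and use a fixed path from $z_2$ to $z$ to change base points. One full turn in $\Delta_j$ corresponds to a conjugate $v_jxv_j^{-1}$, where $v_j$ depends only on $j$ modulo $3$. Therefore $\sigma(m)$ corresponds to
\[
u(m):=\prod_{|j|<N/2}v_jx^{m_j}v_j^{-1},
\]
with the factors in increasing order of $j$.

\begin{lem}\label{lem:turning}
There is a constant $M_0$, independent of $n$, such that if $|m_j|\geq M_0$ for all $j$, then $u(m)$ and $u(-m)$ are non-trivial and
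\[
\omega(u(m))-\omega(u(-m))=\sum_j(2m_j-\sgn m_j).
\]
\end{lem}

\begin{proof}
As a mapping class of $S$, a full turn in $\Delta_j$ is a Dehn twist along $d_j$. Since $d_j$ and $d_{j+1}$ are not isotopic, $v_j^{-1}v_{j+1}$ is not a power of $x$. It follows that, for large $|m_j|$, the reduced word of $u(m)$ consists of maximal blocks $x^{m_j+e_j}$ separated by non-empty words, possibly with an initial and a final word. These other words and the integers $e_j$ do not depend on $m$. Also $|e_j|$ is bounded in terms of $v_0,v_1,v_2$. Choose $M_0$ larger than this bound.

Let $\epsilon$ be the interior angle of the petal $x$ at $o$, and consider a maximal block $x^l$ with $l>0$. Each traversal of the petal contributes $\pi+\epsilon$ to the turning, and each of the $l-1$ corners between traversals contributes $\pi-\epsilon$. Let $t$ be the sum of the exterior angles at the two ends of the block, computed as if the path left and returned along the bisector of the petal. No other ray lies inside the petal, so the true sum is $t-\epsilon$. The total is $2\pi l-\pi+t$. For $l<0$, the same computation gives $2\pi l+\pi+t$, with the same $t$. Hence
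\[
\omega(u(m))=\sum_j\Bigl(m_j-\frac12\sgn m_j\Bigr)+(\text{a term independent of }m),
\]
which proves the formula.
\end{proof}

\begin{thm}\label{thm:cork}
Let $n$ be a sufficiently large odd integer, let $M\geq M_0$, and let $m$ be given by \eqref{eq:m}. Then for one of the four braids $\sigma\in\{\sigma(m)^{\pm1},\sigma(-m)^{\pm1}\}$, the following hold. The manifold $X_\sigma$ is Stein, the pair $(X_\sigma,\tau)$ is a cork, and $X_\sigma(\kappa_1)$ and $X_\sigma(\kappa_2)$ form an exotic pair.
\end{thm}

\begin{proof}
Lemma~\ref{lem:turning} gives $\omega(u(m))-\omega(u(-m))=2-(N-2)=4-N$. By \eqref{eq:odd}, one of the four words $u(m)^{\pm1}$, $u(-m)^{\pm1}$ has $\omega\geq(N-4)/2$. Let $\sigma$ be the corresponding braid. For large $n$, the contact framing of $L_2$ in Lemma~\ref{lem:legendrian} is at least $1$, and we stabilize $L_2$ until it equals $1$. Then every $2$-handle of $X_\sigma$ and of $X_\sigma(\kappa_1)$ is attached with framing one less than the contact framing. Both manifolds are therefore Stein \cite{Eli90a,Gom98}.

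The meridian $\kappa_2=\tau(\kappa_1)$ bounds a cocore of the $2$-handle along $L_2$, and this disk induces the framing $0$. So $X_\sigma(\kappa_2)$ contains a smoothly embedded sphere of self-intersection $-1$. Lemma~\ref{lem:AM} completes the proof.
\end{proof}

\section{A lower bound for the trisection genus}\label{sec:lower}

We keep the notation of Subsection~\ref{subsec:braids}. This section is devoted to the following theorem.

\begin{thm}\label{thm:heegaard}
There are positive constants $n_1$, $M_1$, and $V$, depending only on $g$ and the disks $\Delta_j$, with the following property. Suppose that $n\geq n_1$ and $|m_j|\geq M_1$ for all $j$. Then every integral surgery $Y$ on the closure of $\sigma(m)^{\pm1}$ is hyperbolic and satisfies $\vol(Y)\geq nV$ and $h(Y)=g$.
\end{thm}

Johnson \cite{Joh11} and Cengiz \cite{Cen22} have results of the same kind for open books whose monodromy has large translation distance. We give a direct proof for our family. The use of sweepouts of bounded area follows an idea of Hass, Thompson, and Thurston \cite{HTT09}. We need three known results.

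\begin{thm}[Cremaschi--Rodr\'iguez-Migueles \cite{CR20}]\label{thm:CR}
Let $S$ be an orientable hyperbolic surface of finite area. Take finitely many distinct simple closed geodesics that fill $S$, and place them at distinct levels of $S\times S^1$. Then their complement admits a complete hyperbolic metric of finite volume.
\end{thm}

\begin{thm}[Futer--Kalfagianni--Purcell {\cite[Theorems~1.1 and~2.1]{FKP08}}, with geometrization]\label{thm:FKP}
Let $E$ be an orientable hyperbolic $3$-manifold of finite volume with disjoint horoball neighborhoods of its cusps. Let $Y$ be obtained by filling all cusps along slopes of length at least $4\pi$. Then $Y$ is hyperbolic and $\vol(Y)\geq(3/4)^{3/2}\vol(E)$. Moreover, $Y$ has a Riemannian metric with sectional curvature at most $-1/2$ that agrees with the metric of $E$ outside the cusp neighborhoods.
\end{thm}

\begin{thm}[Bachman--Cooper--White {\cite[Theorem~2.3]{BCW04}}]\label{thm:BCW}
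Let $Y$ be a closed orientable Riemannian $3$-manifold with sectional curvature at most $-1$, and let $H$ be a closed orientable surface of genus $h(Y)$. Then there is a continuous map $\Phi\colon H\times[0,1]\to Y$ with the following properties. The images of $\Phi_0$ and $\Phi_1$ are graphs, $\Phi$ has degree one relative to these graphs, and each $\Phi_t$ is piecewise smooth with area at most $\pi(4h(Y)-2)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:heegaard}]
The closures of $\sigma(m)$ and $\sigma(m)^{-1}$ are mirror images, so it suffices to consider $\sigma(m)$. The disks transverse to the closed braid give an open book on $Y$ with page $\Sigma_{0,g+1}$. Its binding consists of the braid axis and the cores of the surgery solid tori. Hence $h(Y)\leq g$.

We first construct a metric on $Y$. Put
\[
E_n:=(S\times S^1)-\bigcup_{|j|<N/2}d_j\times\{j/N\}.
\]
By Theorem~\ref{thm:CR}, $E_1$ is hyperbolic. The map $(z,\theta)\mapsto(z,n\theta)$ makes $E_n$ an $n$-fold cyclic cover of $E_1$. Choose a spine $\Gamma$ of the surface $S\times\{1/2\}\subset E_1$ and a compact regular neighborhood $W\subset S\times(1/3,2/3)$ of $\Gamma$. Fix disjoint cusp neighborhoods of $E_1$ that miss $W$, and lift them to $E_n$. The preimage of $W$ consists of $n$ disjoint isometric copies $W_1,\dots,W_n$, which contain lifts $\Gamma_1,\dots,\Gamma_n$ of $\Gamma$.

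The manifold $Y$ is a Dehn filling of $E_n$. On the cusp of $d_j\times\{j/N\}$, the slope is $\pm1/m_j$ relative to the level framing. This cusp is isometric to a cusp of $E_1$, so the slope has length at least $4\pi$ once $M_1$ is large. On each of the other $g+1$ cusps, the slope meets the boundary of a page once. Its projection to $E_1$ therefore meets the boundary of a level surface algebraically $n$ times, so its length is at least a fixed positive multiple of $n$. For large $n_1$, Theorem~\ref{thm:FKP} gives the hyperbolicity and the volume bound. It also gives a metric on $Y$ of curvature at most $-1/2$ in which each $W_i$ is isometric to $W$. We use this metric below.

The graphs $\Gamma_i$ are spines of distinct pages of $Y$. So any two of them are spines of the two handlebodies of a genus $g$ Heegaard splitting. Call a graph a \emph{copy of $\Gamma_i$} if it is the image of $\Gamma_i$ under an ambient isotopy supported in $W_i$. If $\Gamma'$ and $\Gamma''$ are copies of $\Gamma_i$ and $\Gamma_l$ with $i\neq l$, then
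\begin{equation}\label{eq:product}
Y-(\Gamma'\cup\Gamma'')\cong\Sigma_{g,0}\times\RR.
\end{equation}

Next, we find $\varepsilon>0$, depending only on $(W,\Gamma)$, such that any piecewise smooth map $f$ from a compact surface to $Y$ with area less than $\varepsilon$ in $W_i$ misses some copy of $\Gamma_i$. Identify $W$, and hence $W_i$, with a handlebody in $\RR^3$ by a fixed diffeomorphism. There is a ball $B\subset\RR^3$ about $0$ such that the translate $\Gamma+v$ is a copy of $\Gamma_i$ for each $v\in B$. If this translate meets the image of $f$, then $v$ lies in the image of the map
\[
f^{-1}(W_i)\times\Gamma\to\RR^3,\qquad(s,y)\mapsto f(s)-y.
\]
The volume of that image is at most the Euclidean area of $f$ in $W_i$ times the Euclidean length of $\Gamma$. The Euclidean and hyperbolic metrics on $W$ are bi-Lipschitz equivalent. So for small $\varepsilon$, this volume is less than that of $B$, and some translate misses $f$.

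Now suppose that $h(Y)<g$, and assume $n_1\geq16\pi g/\varepsilon+2$. Applying Theorem~\ref{thm:BCW} after rescaling, we obtain a map $\Phi$ for which every $\Phi_t$ has area at most $8\pi g$. Let $\mathcal G_t$ be the set of all copies of $\Gamma_1,\dots,\Gamma_n$ that miss $\Phi_0(H)\cup\Phi_t(H)$. The combined area of $\Phi_0$ and $\Phi_t$ is less than $\varepsilon$ in at least two of the $W_i$. Hence $\mathcal G_t$ contains copies of at least two different $\Gamma_i$.

For $\Gamma'\in\mathcal G_t$, let $\deg_t(\Gamma')$ be the degree of $\Phi|_{H\times[0,t]}$ over any point of the connected set $\Gamma'$. Let $\Gamma',\Gamma''\in\mathcal G_t$ be copies of different $\Gamma_i$. Up to sign, $\deg_t(\Gamma')-\deg_t(\Gamma'')$ is the intersection number of the cycle $\Phi_t-\Phi_0$ with an arc from $\Gamma'$ to $\Gamma''$. By \eqref{eq:product}, this is the difference of the degrees of two maps $H\to\Sigma_{g,0}$. Both degrees vanish, because $H$ has genus less than $g$. Two copies of the same $\Gamma_i$ can be compared through a copy of another one. Therefore $\deg_t$ takes a single value $\delta(t)$ on $\mathcal G_t$.

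By compactness, a member of $\mathcal G_t$ belongs to $\mathcal G_{t'}$ for all $t'$ near $t$, and its degree is unchanged. Thus $\delta(t)$ is locally constant. But $\delta(0)=0$ and $\delta(1)=1$, which is a contradiction. Hence $h(Y)=g$.
\end{proof}

\begin{defi}\label{def:C}
Fix $M\geq\max\{M_0,M_1\}$. For each sufficiently large odd $n\geq n_1$, let $C_n$ be the manifold $X_\sigma$ provided by Theorem~\ref{thm:cork}.
\end{defi}

\begin{proof}[Proof of Theorem~\ref{main:corks}]
By Lemma~\ref{lem:X} and Theorem~\ref{thm:cork}, $C_n$ is a Mazur-type Stein cork with $g(C_n)\leq g$. Every entry of \eqref{eq:m} has absolute value at least $M$. So Theorem~\ref{thm:heegaard} shows that $\partial C_n$ is hyperbolic with Heegaard genus $g$. Since $\chi(C_n)=1$, Lemma~\ref{lem:basic} gives $g(C_n)\geq g$. Finally, $\vol(\partial C_n)\to\infty$. By Mostow rigidity, an infinite subfamily has mutually non-homeomorphic boundaries.
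\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:binding}]
The trisection of Lemma~\ref{lem:X} induces a planar open book with $g+1$ binding components. Any planar open book on $\partial C_n$ with $b$ binding components satisfies $b-1\geq h(\partial C_n)=g$.
\end{proof}

\section{Homology balls of trisection genus at most $2$}\label{sec:small}

We write $M(e_0;r_1,r_2,r_3)$ for the surgery on an $e_0$-framed unknot and three of its meridians with coefficients $-1/r_i$. A Brieskorn sphere $\Sigma(p,q,r)$, with $p,q,r\geq2$ pairwise coprime, is oriented as the boundary of its negative definite plumbing. It has the form $M(e_0;r_1,r_2,r_3)$ with $0<r_i<1$ and $e_0+r_1+r_2+r_3<0$. If it bounds an integral homology ball, then the following two conditions hold.
\begin{itemize}
\item The central weight $e_0$ is $-1$ (Fintushel--Stern \cite{FS85}, Neumann--Zagier \cite{NZ85}).
\item The Neumann--Siebenmann invariant $\bar\mu$ vanishes (Saveliev \cite{Sav02}).
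\end{itemize}
Here $8\bar\mu$ is the signature of the plumbing minus $w\cdot w$, where $w$ is the unique characteristic class that is a sum of distinct vertices.

\begin{proof}[Proof of Theorem~\ref{main:small}\,(1)]
By the first inequality of Lemma~\ref{lem:basic}, $Y=\partial X$ has a planar open book with at most three binding components. If there are at most two, then $h(Y)\leq1$, and the homology sphere $Y$ is $S^3$.

If there are three, the monodromy is a product of powers of the boundary twists. So $Y$ is the surgery on a $0$-framed unknot and three meridians with integer framings $a_1,a_2,a_3$, and
\[
|a_1a_2+a_2a_3+a_3a_1|=|H_1(Y)|=1.
\]
If some $a_i$ is $0$, the other two are $\pm1$. If some $a_i$ is $\pm1$, blowing it down leaves a linear chain, so $Y\cong S^3$.

Otherwise, all $|a_i|\geq2$, and the $a_i$ do not all have the same sign. After reversing orientation and reordering if necessary, they are $p,-q,-r$ with $p,q,r\geq2$. Put $\epsilon:=qr-pq-pr=\pm1$. Then
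\[
Y=M\Bigl(-1;\frac{p-1}p,\frac1q,\frac1r\Bigr),\qquad-1+\frac{p-1}p+\frac1q+\frac1r=-\frac{\epsilon}{pqr}.
\]
If $\epsilon=-1$, then $-Y=M(-2;\frac1p,\frac{q-1}q,\frac{r-1}r)$ is a Brieskorn sphere with $e_0=-2$, which is impossible. Thus $\epsilon=1$ and $Y=\Sigma(p,q,r)$, with
\begin{equation}\label{eq:pqr}
(q-p)(r-p)=p^2+1.
\end{equation}
The plumbing has a central vertex of weight $-1$, a leg of $p-1$ vertices of weight $-2$, and two one-vertex legs of weights $-q$ and $-r$. Its signature is $-p-2$.

If $p$ is even, then $q$ and $r$ are odd. The class $w$ consists of the two one-vertex legs and the $p/2$ vertices in odd positions on the remaining leg. Hence $8\bar\mu=q+r-2\neq0$, a contradiction.

So $p$ is odd. Reducing \eqref{eq:pqr} modulo $4$ shows that exactly one of $q,r$ is odd, say $q$. Now $w$ is the vertex of weight $-q$, and $8\bar\mu=q-p-2$. Therefore $q=p+2$, and \eqref{eq:pqr} gives $r=(p+1)^2/2$.
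\end{proof}

For part (2), we use the following results from contact topology.

\begin{thm}\label{thm:contact}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Alfieri--Cavallo--Matkovi\v c \cite{ACM26})} No contact structure on $-\Sigma(p,q,r)$ is symplectically filled by a rational homology ball.
\item[(b)] \textup{(Cavallo--Matkovi\v c \cite[Theorem~1.1]{CM26})} Blow down $(-1)$-framed unknots in the plumbing diagram of $\Sigma(p,q,r)$ until none remain. Every symplectically fillable contact structure on $\Sigma(p,q,r)$ is the Legendrian surgery on a Legendrian realization of the resulting framed link.
\item[(c)] \textup{(Christian--Menke \cite{ChM18})} Let $(Y,\xi)$ be obtained from $(Y_0,\xi_0)$ by Legendrian surgery on a knot that has been stabilized both positively and negatively. Then every exact filling of $(Y,\xi)$ is obtained from a filling of $(Y_0,\xi_0)$ by attaching a $2$-handle along that knot.
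\end{enumerate}
\end{thm}

The decomposition theorem behind (c) was applied to rational homology ball fillings of Seifert spaces by Etnyre, Ozbagci, and Tosun \cite{EOT24}, and we use it in the same spirit.

\begin{proof}[Proof of Theorem~\ref{main:small}\,(2)]
A Stein filling of $S^3$ is diffeomorphic to the $4$-ball \cite{Eli90b}. By part (1) and Theorem~\ref{thm:contact}(a), it remains to exclude $\partial X=\Sigma(p,p+2,(p+1)^2/2)$ with $p\geq3$ odd.

Blow down the central vertex and the leg of length $p-1$. What remains is the positive torus link $T(2,2p)$, with unknotted components and framings $-2$ and $-s$, where $s=(p^2+1)/2\geq5$. By Theorem~\ref{thm:contact}(b), the contact structure $\xi$ on $\partial X$ is the Legendrian surgery on a realization $\Lambda_1\cup\Lambda_2$ of this link. Every such realization comes from the one with $tb=-1$ on both components by stabilizing the second component $s-2$ times (see \cite{DET24}). So the rotation numbers are $0$ and some integer $l$.

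The linking matrix and its inverse are
\[
\begin{pmatrix}-2&p\\p&-s\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-s&-p\\-p&-2\end{pmatrix}.
\]
The quantity $c_1^2-2\chi-3\operatorname{sign}$ of a Stein filling depends only on $\xi$ \cite{Gom98}. For the Legendrian surgery, it is $-2l^2-6+6=-2l^2$. For $X$, it is $-2$. Hence $l=\pm1$. Since $\Lambda_2$ has $s-2\geq3$ stabilizations, both signs occur among them.

By Theorem~\ref{thm:contact}(c), $X$ contains a cobordism from the Legendrian surgery on $\Lambda_1$, which is $\RR P^3$, to $\partial X$, consisting of a single $2$-handle. Both ends are rational homology spheres, so this cobordism contains a class of non-zero self-intersection. This contradicts $H_2(X)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:range}]
Theorem~\ref{main:corks} realizes every $g\geq3$. By Theorem~\ref{main:small}, a Stein cork of smaller trisection genus would be the $4$-ball. This is impossible, since every diffeomorphism of $S^3$ extends over the $4$-ball \cite{Cer68}.
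\end{proof}

\begin{rem}\label{rem:gap}
Without the Stein hypothesis, two cases of Takahashi's question are not settled here. One is an exotic $4$-ball of trisection genus at most $2$. The other is a contractible manifold of trisection genus $2$ bounded by $\pm\Sigma(p,p+2,(p+1)^2/2)$. By \cite{Cer68}, only the second could be a cork with an orientation-preserving involution. These Brieskorn spheres are the double branched covers of the exceptional three-stranded pretzel knots in Lecuona's work \cite{Lec15}.
\end{rem}

\begin{rem}
The results in Theorem~\ref{thm:contact} are cited from preprints. They are used only for Theorem~\ref{main:small}\,(2) and the ``only if'' part of Corollary~\ref{main:range}.
\end{rem}

\section{Relative trisections of exotic pairs of $4$-manifolds}\label{sec:exotic}

\begin{proof}[Proof of Theorem~\ref{main:exotic}]
For $g\geq3$, we construct pairs of trisection genus $g+1$. Let $C_n=X_\sigma$ be as in Definition~\ref{def:C}, and put $P_n:=C_n(\kappa_1)$ and $Q_n:=C_n(\kappa_2)$. These manifolds are simply-connected with $b_2=1$. They form an exotic pair by Theorem~\ref{thm:cork}.

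The curve $\kappa_1$ lies in the collar of an inner boundary component of a page. So Proposition~\ref{prop:section} applies to $P_n$ with $b=g$ and $r=g-1$. In $Q_n$, slide $L_2$ over $\kappa_2$ to unlink them. This changes the framing of $L_2$ to $1$ and leaves a split $(-1)$-framed unknot, which we place in an inner collar of a page. The proposition then applies to $Q_n$ with the same $b$ and $r$. Thus both manifolds admit $(g+1,g;0,g+1)$-relative trisections.

Their common boundary is the surgery on the closure of $\sigma$ with coefficient $0$ on $L_2$ and $1$ on the other components. By Theorem~\ref{thm:heegaard}, it has Heegaard genus $g$. Since $\chi(P_n)=\chi(Q_n)=2$, Lemma~\ref{lem:basic} gives $g(P_n)=g(Q_n)=g+1$. The volume of the boundary tends to infinity with $n$, so infinitely many of these pairs are distinct.
\end{proof}

\end{document}
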